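\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\e}{\varepsilon}

\title[A direct hydrodynamic limit]{A Direct Hydrodynamic Limit in Sinai-type random environments}
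\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider zero-range particles on a one dimensional torus in a Sinai-type random environment which is not averaged or smoothed. We show that the mass converges, in diffusive scale, to the solution of a quasilinear equation whose drift is a spatial white noise. This equation had previously been reached only through two successive limits. The result holds in every environment whose potential converges uniformly, and uses no spectral gap, Lipschitz or monotonicity assumption on the jump rate. For a large class of rates, including superlinear and condensing ones, the initial configurations are arbitrary and the initial profile may be any finite measure. For rates of linear growth, we also obtain in one step the Brox-type diffusion limit of a tagged particle.
\end{abstract}

\maketitle

\section{Introduction}

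This article concerns the bulk behavior of zero-range particles which share a Sinai-type random environment on a one dimensional torus. Landim, Pacheco, Sethuraman and Xue \cite{LPSX} predicted that, in diffusive scale, the density of such a system solves
\begin{equation}\label{spde}
\partial_t\rho=\tfrac12\Delta\Phi(\rho)-2\nabla\big(W'\Phi(\rho)\big),
\end{equation}
where $W'$ is a spatial white noise and $\Phi$ is the equilibrium mean of the jump rate $g$. They proved a version in which the environment is first averaged over macroscopic blocks. Our aim is to prove the prediction itself, and to remove along the way most of the customary assumptions on $g$ and on the initial state.

\medskip
{\it `Sinai' random environments.} Suppose that a nearest-neighbor walk steps to the right of $k$ with probability $p_k$, where the variables $\log(p_k/(1-p_k))$ are i.i.d., bounded, centered and nondegenerate. Sinai \cite{Sinai} found that it travels a distance of order $(\log n)^2$ in $n$ steps. Its continuum counterpart is the diffusion of Brox \cite{Brox}. With our sign convention, this diffusion has generator
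\begin{equation}\label{brox}
\cL=\tfrac12e^{-V}\partial_x\big(e^{V}\partial_x\big),
\end{equation}
where the potential $V$ is a Brownian path. Seignourel \cite{Sei} obtained it as the diffusive limit of a single walk in weakened environments such as $p_k=1/2+r_k/\sqrt N$, with $r_k$ i.i.d.\ and centered.

\medskip
{\it Hydrodynamics in random environments.} For many-particle systems, the disorder may be homogenized in the limit, as in Gon\c{c}alves and Jara \cite{GJ}, or it may survive in the equation, as for the heavy-tailed conductances of Faggionato, Jara and Landim \cite{FJL}. Equation \eqref{spde} is of the second kind.

In \cite{LPSX}, each $r_k$ is replaced by its average over a window of radius $\e N$. The limit is then \eqref{spde} with $W'_\e(x)=(W(x+\e)-W(x-\e))/(2\e)$ in place of $W'$. In the version of that work which we follow, $g$ is Lipschitz and grows linearly in a way that ensures a spectral gap, and the initial entropy is $O(N)$. Funaki, Hoshino, Sethuraman and Xie \cite{FHSX} and Funaki and Xie \cite{FX} then removed the smoothing in the equation by paracontrolled calculus, for H\"older initial data and $\Phi'$ bounded above and below. Hudiani, Landim and Sethuraman \cite{HLS} carried out the same two steps for a tagged particle when $g$ is also increasing. They record the direct limit from particles to \eqref{spde} as open.

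Some rates present difficulties even without disorder. For condensing rates, such as $g(n)=1+3/n$, Stamatakis \cite{Sta} proved the hydrodynamic limit from smooth subcritical profiles. For general profiles, Loulakis and Stamatakis \cite{LS} obtained a continuity equation, spatial regularity of the limiting jump rate, and an equation for generalized Young measures. They leave the closed equation for the density as an open problem.

\medskip
{\it Summary of results.} We assume of the environment only that its potential converges uniformly to a continuous function $V$. Theorem \ref{main} gives the hydrodynamic equation
\begin{equation}\label{pde}
\partial_t\pi=\tfrac12\,\partial_x\Big(e^{V}\partial_x\big(e^{-V}\Phi(\rho)\big)\Big),
\end{equation}
where $\rho_t$ is the density of the absolutely continuous part of the measure $\pi_t$. The unsmoothed Sinai-type environment has $V=4W$, and \eqref{pde} is then a pathwise form of \eqref{spde}. The theorem applies in two situations.
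\begin{itemize}
\item[(A)] The initial entropy is $O(N)$, and $g$ is \emph{any} rate whose equilibrium measures exist at every fugacity.
\item[(B)] The initial configurations are \emph{arbitrary}, subject to convergence of their empirical measures, and $g$ satisfies two conditions at infinity. These hold for the rates of \cite{LPSX}, for every nondecreasing rate, and for every rate with a finite positive limit.
\end{itemize}
With $V=0$, case (B) closes the equation of \cite{LS} in dimension one, at all densities, for condensing rates which converge at infinity. Examples show that the conclusion does not extend to all rates and all initial configurations. The solution depends continuously on $V$, so the direct and the two-step limits agree (Corollary \ref{cor}). Finally, Theorem \ref{tagged} gives the direct limit of a tagged particle for rates of linear growth.

The proof starts from the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV}, as presented in \cite{KL}. The singular drift is absorbed into the test functions, in the spirit of the corrected empirical measures of \cite{GJ}. We also write $\Phi(\rho)$ as a multiple of the stationary fugacity profile, a substitution used for the equation in \cite{FX}. An $H^{-1}$ computation, of the type found in \cite{CY} and \cite[Chapter 5]{KL}, bounds the space-time average of
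\[
\Theta(n)=(n-1)g(n)
\]
for every rate and every initial configuration.

The main point is a substitute for the usual replacement lemma. Let $F$ be the weak limit of the jump rates. A $2$-block estimate weighted by the number of particles bounds the average of $\Theta$ from above by $\int F\,d\pi$. A $1$-block estimate bounds it from below by a convex functional of $\pi$ plus the conjugate functional of $F$. Young's inequality must then be an equality, which identifies both $F$ and the location of the condensed mass. This use of convex duality is borrowed from the theory of monotone evolution equations; see Brezis and Ekeland \cite{BE}. For uniqueness we pass to potentials of the solutions, an idea used for measure data by Pierre \cite{Pierre}, and apply a maximum principle which requires no regularity of $V$.

\section{Model description}

Let $\T_N=\Z/N\Z$, $\T=\R/\Z$ and $\N_0=\{0,1,\dots\}$. An environment is an $N$-periodic sequence $p_k=p_k^N\in(0,1)$, $k\in\Z$. Put $q_k=1-p_k$, and define the potential by
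\[
V^N_0=0,\qquad V^N_k-V^N_{k-1}=\log(p_k/q_k).
\]
The following is assumed throughout. In all statements, $N$ may be restricted to a subsequence.

\begin{Cond}\label{env}
There is $V\in C[0,1]$ such that $\max_{0\le k\le N}|V^N_k-V(k/N)|\to0$.
\end{Cond}

We extend $V$ to $\R$ by $V(x+1)=V(x)+V(1)$. We do not require $V(1)=0$, so the dynamics need not be reversible.

\medskip
\noindent{\it Quenched formulation.} Let $r_1,r_2,\dots$ be i.i.d.\ with mean $0$ and variance $\sigma^2\in(0,\infty)$. Put $y^N_k=r_k/(\sigma\sqrt N)$ for $1\le k\le N$, and let $W^N$ be the linear interpolation of $k/N\mapsto\sum_{j\le k}y^N_j$. Then $W^N$ converges in law to a standard Brownian motion $W$. Also, in probability,
\[
\sum_k|y^N_k|^3\le\max_k|y^N_k|\sum_k(y_k^N)^2\to0 .
\]
By Skorokhod's theorem, we realize the arrays on one probability space so that both convergences hold almost surely. The \emph{Sinai-type environment} is
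\begin{equation}\label{sinai}
p_k=\tfrac12+y^N_k,\qquad 1\le k\le N.
\end{equation}
For the finitely many $N$ at which some value falls outside $(0,1)$, we set $p_k\equiv1/2$. Since $\log\frac{1+2y}{1-2y}=4y+O(|y|^3)$, Condition \ref{env} holds almost surely with $V=4W$.

Averaging the $y^N_k$ over windows of length $o(N)$ does not increase $\sum_k|y_k^N|^3$, and leads to the same $V$. The environment of \cite{LPSX} satisfies Condition \ref{env} with $V=4W_\e$, where $W_\e(x)=\int_0^xW'_\e$.

\medskip
Fix $g:\N_0\to[0,\infty)$ with $g(0)=0$ and $g(n)>0$ for $n\ge1$. Let $\be_k$ be the configuration with a single particle, at $k$. For $\eta\in\N_0^{\T_N}$, set
\[
Lf(\eta)=\sum_{k\in\T_N}g(\eta(k))\big\{p_kf(\eta-\be_k+\be_{k+1})+q_kf(\eta-\be_k+\be_{k-1})-f(\eta)\big\}.
\]
We study the chain $\{\eta_t:0\le t\le T\}$ generated by $N^2L$, where $T>0$ is fixed. It conserves the number of particles, and so is well defined for every $g$.

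\subsection{Invariant measure}
Write $g(n)!=g(1)\cdots g(n)$ and $g(0)!=1$. The series $Z(\phi)=\sum_n\phi^n/g(n)!$ has radius of convergence
\[
\phi_c=\liminf_{n\to\infty}\big(g(n)!\big)^{1/n},
\]
which we always assume to lie in $(0,\infty]$. When $Z(\phi)<\infty$, let $\cP_\phi(n)=\phi^n/(Z(\phi)g(n)!)$, and let $R(\phi)$ be the mean of $\cP_\phi$.

The function $R$ is an increasing homeomorphism of $[0,\phi_c)$ onto an interval $[0,\rho_c)$, and $\rho_c=\infty$ if $\phi_c=\infty$. Let $\Phi=R^{-1}$ on $[0,\rho_c)$ and $\Phi=\phi_c$ on $[\rho_c,\infty)$. Then $\Phi$ is continuous and nondecreasing.

Call $\phi\ge0$ \emph{admissible} if $Z(\phi)$ and $R(\phi)$ are finite. We write $\lambda(f)$ for the mean of $f$ under a law $\lambda$ on $\N_0$. For admissible $\phi$, the identity $g(n+1)\cP_\phi(n+1)=\phi\cP_\phi(n)$ gives
\begin{equation}\label{moments}
\cP_\phi(g)=\phi=\Phi(R(\phi)),\qquad \cP_\phi(\Theta)=\phi R(\phi).
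\end{equation}

The environment will enter through the quantities
\[
m_k=\frac{e^{V^N_k}+e^{V^N_{k-1}}}{2N}\sum_{j=k}^{k+N-1}e^{-V^N_j},\qquad
a_k=\frac{p_km_k+q_{k+1}m_{k+1}}2,\qquad b_N=\frac{1-e^{-V^N_N}}2,
\]
and their continuum versions
\[
m(x)=e^{V(x)}\int_x^{x+1}e^{-V(y)}dy,\qquad a=\frac m2,\qquad b=\frac{1-e^{-V(1)}}2 .
\]
The sequences are $N$-periodic, and $m$ is a positive continuous function on $\T$.

\begin{Lem}\label{fug}
We have $b_N\to b$ and $\max_k\big(|m_k-m(k/N)|+|a_k-a(k/N)|\big)\to0$. Moreover,
\begin{equation}\label{pm}
p_km_k=a_k+\frac{b_N}{2N},\qquad q_km_k=a_{k-1}-\frac{b_N}{2N}.
\end{equation}
\end{Lem}

\begin{proof}
Condition \ref{env} implies $\max_k|p_k-1/2|\to0$, and the limits follow by Riemann approximation. Since $p_k=e^{V^N_k}/(e^{V^N_k}+e^{V^N_{k-1}})$, we have
\[
p_km_k-q_{k+1}m_{k+1}=\frac{e^{V^N_k}}{2N}\big(e^{-V^N_k}-e^{-V^N_{k+N}}\big)=\frac{b_N}N .
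\]
Together with the definition of $a_k$, this is \eqref{pm}.
\end{proof}

Let $\Omega_K$ be the set of configurations with $K$ particles, so that $|\Omega_K|\le2^{N+K}$. Define a probability $\nu$ on $\Omega_K$ by
\begin{equation}\label{nu}
\nu(\eta)=\frac{e^{-\cE(\eta)}}{Z_{N,K}}\prod_km_k^{\eta(k)},\qquad \cE(\eta)=\sum_k\log g(\eta(k))! .
\end{equation}
For $\xi\in\Omega_{K-1}$, let $\nu'(\xi)$ be given by the same formula, with the same constant $Z_{N,K}$. Then
\begin{equation}\label{add}
\nu(\xi+\be_k)\,g(\xi(k)+1)=m_k\,\nu'(\xi).
\end{equation}
By \eqref{pm}, $p_{k-1}m_{k-1}+q_{k+1}m_{k+1}=m_k$. This and \eqref{add} show that $\nu$ is invariant. When $\phi_c=\infty$, we denote by $\cR_N$ the invariant product measure with marginals $\cP_{m_k/\max_jm_j}$.

\section{Results}

We state the assumptions on the initial laws, and then the limit theorems.

\subsection{Initial measures}
Let $\cM$ be the space of finite nonnegative measures on $\T$ with the weak topology, and write $\langle G,\pi\rangle=\int G\,d\pi$. The empirical measure is
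\[
\pi^N_t=\frac1N\sum_{k\in\T_N}\eta_t(k)\,\delta_{k/N}.
\]
Let $\mu^N$ be the law of $\eta_0$, and let $\P_N$ and $\E_N$ refer to the process. Relative entropy is denoted by $\cH$.

\begin{Cond}\label{init}
There is $\pi_0\in\cM$ such that $\pi_0^N\to\pi_0$ in probability. In addition, for some $C_0<\infty$, at least one of the following holds.
\begin{itemize}
\item[(A)] $\phi_c=\infty$, and $\cH(\mu^N|\cR_N)\le C_0N$ for all $N$.
\item[(B)] $\liminf_{n\to\infty}g(n)=\phi_c$, and $\log g(n)!\le C_0\,n\,(1+g(n))$ for all $n$.
\end{itemize}
\end{Cond}

In (A), the rate may oscillate wildly or grow arbitrarily fast. Alternative (B) concerns $g$ alone. It holds if $g$ is nondecreasing, if $g$ has a limit in $(0,\infty)$, or if $cn^\alpha\le g(n)\le Cn^\beta$ with $c>0$ and $0<\alpha\le\beta$.

\subsection{Main result}
Write $\pi_t=\rho_t\,dx+\pi_t^\perp$ for the Lebesgue decomposition. The function $e^{-V}m$ is $C^1$, with derivative $-2be^{-V}$. Hence, if $F=mu$ with $u\in W^{1,1}(\T)$, then
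\begin{equation}\label{flux}
\tfrac12e^V\partial_x(e^{-V}F)=a\,\partial_xu-bu .
\end{equation}
For smooth $V$, the left side equals $\frac12\partial_xF-\frac12V'F$.

\begin{Def}\label{weak}
A path $\pi\in C([0,T],\cM)$ is a weak solution of \eqref{pde} if the following hold.
\begin{enumerate}
\item The function $u=\Phi(\rho)/m$ belongs to $L^1((0,T)\times\T)$, and to $L^1((\tau,T);W^{1,1}(\T))$ for every $\tau>0$. For a.e.\ $t$, we let $F_t=mu_t$ be the continuous version of $\Phi(\rho_t)$.
\item For a.e.\ $t$, the measure $\pi_t^\perp$ is carried by $\{x:F_t(x)=\phi_c\}$.
\item For $G\in C^1(\T)$ and $0<\tau<t\le T$,
\[
\langle G,\pi_t\rangle-\langle G,\pi_\tau\rangle=-\frac12\int_\tau^t\int_\T G'\,e^V\partial_x(e^{-V}F_s)\,dx\,ds .
\]
\end{enumerate}
\end{Def}

When $\phi_c=\infty$, item (2) says that $\pi_t^\perp=0$ for a.e.\ $t$. Otherwise, it says that a condensate can sit only where the fugacity is critical.

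\begin{Thm}\label{main}
Assume Conditions \ref{env} and \ref{init}. Then \eqref{pde} has exactly one weak solution $\pi$ starting from $\pi_0$. For all $G\in C(\T)$ and $\delta>0$,
\[
\lim_{N\to\infty}\P_N\Big[\sup_{0\le t\le T}\big|\langle G,\pi^N_t\rangle-\langle G,\pi_t\rangle\big|>\delta\Big]=0 .
\]
\end{Thm}

\begin{Cor}\label{cor}
{\rm(i)} Consider the environment \eqref{sinai}, or its average over windows of length $o(N)$. Suppose that Condition \ref{init} holds almost surely, with a fixed $\pi_0$. Then, for almost every environment, $\pi^N$ converges in probability to the weak solution $\pi$ of \eqref{pde} with $V=4W$. Under the annealed law, $(W^N,\pi^N)$ converges in distribution to $(W,\pi)$.

{\rm(ii)} If $g$ satisfies {\rm(B)}, a unique weak solution exists for every $\pi_0\in\cM$ and every $V\in C[0,1]$ with $V(0)=0$. It depends continuously on $(V,\pi_0)$, as an element of $C([0,T],\cM)$.
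\end{Cor}

The density $\rho^{(\e)}$ of \cite{LPSX} is the solution with $V=4W_\e$, since both are limits of the same particle system. By (ii), it converges as $\e\downarrow0$ to the solution in (i). That solution therefore coincides with the paracontrolled one wherever the latter is known to be the limit of $\rho^{(\e)}$; see \cite{FHSX,FX,HLS}.

Some restriction like Condition \ref{init} is needed. Take $p_k\equiv1/2$, $N=2^j$ and $\eta_0=N\be_0$, and let $g(2^i)=2^{-3i}$ for all $i\ge1$. The probability of any jump before time $T$ is at most $T/N$. The limit is thus $\pi_t\equiv\delta_0$, which violates item (2) of Definition \ref{weak}. If $g(n)=1$ at all other $n\ge1$, then $\phi_c=1$, and only the first requirement of (B) fails. If instead $g(n)=n$ at all other $n$, then $\phi_c=\infty$, and only the entropy bound of (A) fails. We do not claim that Condition \ref{init} is necessary.

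\subsection{Tagged particle}
Suppose that each jump from a site is made by a particle chosen uniformly at that site. Tag one particle, and let $X^N_t\in\T_N$ be its position. Define
\[
\Sigma=\int_0^1\frac{dy}{a(y)},\qquad S(x)=\frac1\Sigma\int_0^x\frac{dy}{a(y)},\qquad \cC=\{H\circ S:H\in C^\infty(\T)\}.
\]
The map $S$ is a $C^1$ diffeomorphism of $\T$, so $\cC$ is dense in $C^1(\T)$. For $G=H\circ S\in\cC$, the operator \eqref{brox} yields the continuous function
\begin{equation}\label{LG}
\cL G=\frac{(aG')'+bG'}m=\frac1{ma}\Big(\frac{H''}{\Sigma^2}+\frac{bH'}\Sigma\Big)\circ S .
\end{equation}

\begin{Thm}\label{tagged}
Assume Condition \ref{env}, and that $g_*n\le g(n)\le g^*n$ with $0<g_*\le g^*<\infty$. Suppose that $\pi^N_0\to\pi_0\in\cM$ and $X^N_0/N\to x_0\in\T$ in probability. With $F$ as in Definition \ref{weak}, put
\[
\kappa(t,x)=F_t(x)/R(F_t(x)),
\]
and let $\kappa=g(1)$ where $F$ vanishes or is undefined. Then $X^N/N$ converges in law in $D([0,T],\T)$. The limit is the continuous process $X$, unique in law, such that $X_0=x_0$ and
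\[
G(X_t)-\int_0^t\kappa(s,X_s)\,\cL G(X_s)\,ds
\]
is a martingale for every $G\in\cC$.
\end{Thm}

For $V=4W$, this process is formally $dX=2\kappa W'(X)\,dt+\sqrt\kappa\,dB$ with $\kappa=\Phi(\rho)/\rho$. This is the equation reached in two steps in \cite{HLS}.

\subsection{Reduction to deterministic initial states}
In case (A), we have $E_{\cR_N}[e^{\cE/2}]\le\big(\sum_n(g(n)!)^{-1/2}\big)^N$, and the series converges. The entropy inequality, recalled in \eqref{ent} below, then gives $E_{\mu^N}[\cE]\le CN$. As $\cE/N$ is bounded below, it is bounded in probability.

Hence, in either case, there are finite sets of initial states, of probability as close to $1$ as we wish, on which $\pi^N_0\to\pi_0$ uniformly and, in case (A), $\cE\le CN$. For Theorem \ref{tagged}, we may also require $X_0^N/N\to x_0$ uniformly on these sets. It suffices to treat the worst initial state in each set. We therefore assume from now on that $\eta_0$ and $X_0^N$ are deterministic, and that
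\begin{equation}\label{det}
\eta_0\in\Omega_K,\quad K=K_N\le K_0N,\quad \pi_0^N\to\pi_0,\quad\text{and, in case (A), }\ \cE(\eta_0)\le CN .
\end{equation}
Here and below, the constants $K_0$, $c$, $C$ and $C_\tau$ are positive and independent of $N$.

\section{Stochastic differentials and martingales}

The generator of a single speeded up walk is
\[
\cL_Nf(k)=N^2\big\{p_kf(k+1)+q_kf(k-1)-f(k)\big\}.
\]
Let $\Sigma_N=N^{-1}\sum_{k=1}^Na_k^{-1}$, and define $S_0=0$ and $S_{k+1}-S_k=(N\Sigma_Na_k)^{-1}$. Then $S_{k+N}=S_k+1$ and $\max_k|S_k-S(k/N)|\to0$. For $G=H\circ S\in\cC$, put $G_N(k)=H(S_k)$.

\begin{Lem}\label{test}
Uniformly in $k$, we have $G_N(k)-G(k/N)\to0$, $\cL_NG_N(k)-\cL G(k/N)\to0$, and $|G_N(k+1)-G_N(k)|\le C/N$.
\end{Lem}

\begin{proof}
Only the second claim needs an argument. By \eqref{pm},
\begin{align*}
m_k\cL_Nf(k)={}&N^2\big\{a_k(f(k+1)-f(k))-a_{k-1}(f(k)-f(k-1))\big\}\\
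&+\tfrac12Nb_N\big(f(k+1)-f(k-1)\big).
\end{align*}
Expand $H$ at $S_k$. The first order terms in the braces cancel, because $a_k(S_{k+1}-S_k)$ is constant. This leaves
\begin{equation}\label{taylor}
m_k\cL_NG_N(k)=\frac12\Big(\frac1{a_k}+\frac1{a_{k-1}}\Big)\Big(\frac{H''(S_k)}{\Sigma_N^2}+\frac{b_NH'(S_k)}{\Sigma_N}\Big)+O(N^{-1}).
\end{equation}
Now use Lemma \ref{fug} and \eqref{LG}.
\end{proof}

For a function $f$ on $\N_0$, write $\bar f(\eta)=N^{-1}\sum_kf(\eta(k))$. For an integer $A\ge1$, let $g_A=\max_{n\le A}g(n)$. Then
\begin{equation}\label{trunc}
g\le g_A+\Theta/A .
\end{equation}
The next bound holds for every rate $g$.

\begin{Lem}\label{theta}
The variables $Y_N=\int_0^T\bar\Theta(\eta_t)\,dt$ have bounded means. Consequently, the variables $\int_0^T\bar g(\eta_t)\,dt$ are uniformly integrable.
\end{Lem}

\begin{proof}
Let $\psi$ be the $1$-periodic function equal to $y(1-y)$ on $[0,1]$. The kernel $\Gamma(k,j)=\psi(S_k-S_j)$ on $\T_N^2$ is symmetric and vanishes on the diagonal. With $\cL_N$ acting on the first variable, we claim that
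\begin{equation}\label{green}
\cL_N\Gamma(k,j)\ge cN\id_{\{k=j\}}-C .
\end{equation}
If $j<k<j+N$, the three values $S_{k-1}-S_j$, $S_k-S_j$ and $S_{k+1}-S_j$ lie in $[0,1]$, where $\psi$ is a polynomial. The expansion \eqref{taylor} then shows that the left side is bounded. If $k=j$, the left side is $N^2\{p_k\psi(S_{k+1}-S_k)+q_k\psi(S_k-S_{k-1})\}\ge cN$.

Put $U(\eta)=N^{-2}\sum_{k,j}\Gamma(k,j)\eta(k)\eta(j)$, so that $0\le U\le K_0^2$. This is a sum over ordered pairs of distinct particles, and only one particle moves at a time. Therefore
\[
N^2LU=\frac2{N^2}\sum_{k,j}g(\eta(k))\,(\eta-\be_k)(j)\,\cL_N\Gamma(k,j)\ge2c\,\bar\Theta-2CK_0\,\bar g .
\]
By \eqref{trunc} with $A$ large, the right side is at least $c\bar\Theta-C'$. Dynkin's formula gives $c\,\E_NY_N\le K_0^2+C'T$.

Finally, \eqref{trunc} yields $\E_N\big(\int_0^T\bar g\,dt-g_AT\big)^+\le C/A$ for every $A$, which is the uniform integrability.
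\end{proof}

For $G\in\cC$, consider the martingale
\begin{equation}\label{mart}
M_t^{N,G}=\frac1N\sum_kG_N(k)\big(\eta_t(k)-\eta_0(k)\big)-\int_0^t\frac1N\sum_k\cL_NG_N(k)\,g(\eta_s(k))\,ds .
\end{equation}
Its jumps are $O(N^{-2})$, and they occur at total rate at most $N^3\bar g$. By Doob's inequality and Lemma \ref{theta},
\begin{equation}\label{doob}
\E_N\Big[\sup_{t\le T}|M^{N,G}_t|^2\Big]\le C/N .
\end{equation}

\section{Proof outline}

We now deduce Theorem \ref{main} from the results of Sections \ref{sec:1b}--\ref{sec:uniq}. Introduce the empirical jump rate
\[
F^N(dt,dx)=\frac1N\sum_kg(\eta_t(k))\,\delta_{k/N}(dx)\,dt .
\]
Let $Q^N$ be the law of $(\pi^N,F^N)$. The first coordinate lies in $D([0,T],\cM)$, and the second in the space of finite measures on $[0,T]\times\T$ with the weak topology.

\smallskip
{\it Step 1.} By Lemma \ref{tight}, $\{Q^N\}$ is tight. Under any limit point $Q$, the path $\pi$ is continuous and starts from $\pi_0$, and the second coordinate has a density $F\in L^1((0,T)\times\T)$. Put $u=F/m$.

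\smallskip
{\it Step 2.} Let $N\to\infty$ in \eqref{mart}, using Lemma \ref{test} and \eqref{doob}. We find that, $Q$-a.s.,
\[
\langle G,\pi_t\rangle-\langle G,\pi_0\rangle=\int_0^t\int_\T F\,\cL G\,dx\,ds=\int_0^t\int_\T u\,\big\{(aG')'+bG'\big\}\,dx\,ds
\]
for all $t$. By separability, this holds simultaneously for all $G\in\cC$.

\smallskip
{\it Step 3.} By Proposition \ref{energy}, $u\in L^1((\tau,T);W^{1,1}(\T))$ for every $\tau>0$. An integration by parts gives
\[
\langle G,\pi_t\rangle-\langle G,\pi_\tau\rangle=-\int_\tau^t\int_\T G'\,(a\,\partial_xu-bu)\,dx\,ds ,
\]
and this extends by density to $G\in C^1(\T)$.

\smallskip
{\it Step 4.} By Proposition \ref{ident}, $F=\Phi(\rho)$, and $\pi^\perp_t$ is carried by $\{F_t=\phi_c\}$ for a.e.\ $t$. In view of \eqref{flux}, $\pi$ is $Q$-a.s.\ a weak solution. In particular, a weak solution exists.

\smallskip
{\it Step 5.} By Proposition \ref{uniq}, it is unique. Hence $Q^N$ converges to a point mass. The limiting path is continuous, so the convergence of $\pi^N$ is uniform in time. \qed

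\medskip
\noindent{\it Proof of Corollary \ref{cor}.} The quenched statement in (i) is Theorem \ref{main}. The annealed one follows by dominated convergence.

For existence in (ii), apply the theorem to the environment with $V^N_k=V(k/N)$ and to any configurations approximating $\pi_0$. Next, let $(V_n,\pi_{0,n})\to(V,\pi_0)$, with solutions $\pi^{(n)}$ and $\pi$. Choose $N_n\uparrow\infty$ so that the system of size $N_n$ built from $(V_n,\pi_{0,n})$ stays uniformly within $1/n$ of $\pi^{(n)}$, in a fixed metric on $\cM$, with probability at least $1-1/n$. This diagonal sequence satisfies Conditions \ref{env} and \ref{init} with data $(V,\pi_0)$. It therefore converges to $\pi$, and so does $\pi^{(n)}$. \qed

\section{$1$-block estimate}\label{sec:1b}

For a probability $\mu$ on $\Omega_K$ with density $f=d\mu/d\nu$, let $\cD(\mu)=E_\nu[\sqrt f(-L\sqrt f)]$. Let $\mu_t$ be the law of $\eta_t$. We use three standard inequalities, none of which requires reversibility; see \cite[Appendix 1]{KL}. For bounded functions $U$ and $U_t$,
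\begin{gather}
E_\mu[U]\le\cH(\mu|\nu)+\log E_\nu[e^U],\label{ent}\\
\cH(\mu_t|\nu)+2N^2\int_\tau^t\cD(\mu_s)\,ds\le\cH(\mu_\tau|\nu)\qquad(\tau\le t),\label{prod}\\
\log\E_\nu\Big[\exp\int_\tau^TU_t(\eta_t)\,dt\Big]\le\int_\tau^T\sup_\mu\big\{E_\mu[U_t]-N^2\cD(\mu)\big\}\,dt .\label{FK}
\end{gather}
The first holds for any two probabilities, and extends to functions $U$ which are only bounded below. In the last, $\E_\nu$ refers to the stationary process.

\subsection{Relative entropy}
In case (B) we have no bound on the initial entropy, but the dynamics produces one.

\begin{Lem}\label{entropy}
For every $\tau\in(0,T]$, we have $\cH(\mu_\tau|\nu)\le C_\tau N$. In case {\rm(A)}, we also have
\begin{equation}\label{UI}
\lim_{A\to\infty}\ \sup_{N,\,t}\ \E_N\Big[\frac1N\sum_k\eta_t(k)\id_{\{\eta_t(k)>A\}}\Big]=0 .
\end{equation}
\end{Lem}

\begin{proof}
Since $\phi_c>0$, we have $g(n)!\ge c^n$. Together with Lemma \ref{fug}, this gives $Z_{N,K}\le e^{CN}$. Hence
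\[
\cH(\mu_t|\nu)\le\E_N[-\log\nu(\eta_t)]\le\E_N[\cE(\eta_t)]+CN .
\]
In case (B), $\cE\le C_0N(K_0+\bar\Theta+\bar g)$. The entropy is nonincreasing, so by Lemma \ref{theta}
\[
\tau\,\cH(\mu_\tau|\nu)\le\int_0^\tau\cH(\mu_t|\nu)\,dt\le CN .
\]

In case (A), \eqref{det} gives $\cH(\mu_t|\nu)\le\cH(\mu_0|\nu)\le CN$. The contribution of $\eta_0$ to $Z_{N,K}$ shows that $Z_{N,K}\ge e^{-CN}$, and therefore $E_\nu[e^{\cE}]\le e^{CN}$. By \eqref{ent}, $\E_N[\cE(\eta_t)]\le CN$. This implies \eqref{UI}, because $n^{-1}\log g(n)!\to\infty$.
\end{proof}

\subsection{Moving a particle}
For a probability $\mu$ on $\Omega_K$ and $\xi\in\Omega_{K-1}$, set
\[
B_k(\xi)=\mu(\xi+\be_k)\,g(\xi(k)+1),\qquad v_k(\xi)=\sqrt{B_k(\xi)/m_k}.
\]
For every function $\Psi$ on $\Omega_{K-1}$,
\begin{equation}\label{palm}
E_\mu\big[g(\eta(k))\,\Psi(\eta-\be_k)\big]=\sum_\xi B_k(\xi)\Psi(\xi).
\end{equation}
By \eqref{add}, $v_k(\xi)^2=f(\xi+\be_k)\nu'(\xi)$. Adding the contributions of the two directions of each bond, we obtain
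\begin{equation}\label{dir}
\cD(\mu)=\sum_\xi\sum_ka_k\big(v_{k+1}(\xi)-v_k(\xi)\big)^2 .
\end{equation}
Let $B^t_k$ correspond to $\mu=\mu_t$. In the next lemma the maxima are inside the sums over $\xi$. This is what will allow us to weight sites by their occupation numbers.

\begin{Lem}\label{move}
For every $\tau>0$, the integrals $\int_\tau^T\sum_\xi\max_kB_k^t(\xi)\,dt$ are bounded in $N$, and
\[
\lim_{\theta\to0}\limsup_{N\to\infty}\int_\tau^T\sum_\xi\max_{|k-j|\le\theta N}\big|B^t_k(\xi)-B^t_j(\xi)\big|\,dt=0 .
\]
\end{Lem}

\begin{proof}
For $\mu=\mu_t$, put
\[
I=I_t(\xi)=N\sum_k(v_{k+1}-v_k)^2+\frac1N\sum_kv_k^2 .
\]
By \eqref{dir} and \eqref{palm}, $\sum_\xi I_t(\xi)\le CN\cD(\mu_t)+C\,\E_N[\bar g(\eta_t)]$. Hence $\int_\tau^T\sum_\xi I_t(\xi)\,dt\le C_\tau$, by \eqref{prod} and Lemmas \ref{entropy} and \ref{theta}.

The Cauchy--Schwarz inequality gives $|v_k-v_j|\le\sqrt{\theta I}$ when $|k-j|\le\theta N$. Since $\min_kv_k\le\sqrt I$, it also gives $\max_kv_k\le2\sqrt I$. Thus $B_k\le4m_kI$, and for $|k-j|\le\theta N$,
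\[
|B_k-B_j|\le4\big(m_k\sqrt\theta+|m_k-m_j|\big)I .
\]
Both claims follow from Lemma \ref{fug} and the continuity of $m$.
\end{proof}

\subsection{$1$-block estimate}
Let $\ell=\lfloor\sqrt N\rfloor$. For $z\in\T_N$, let
\[
\lambda_z=\frac1\ell\sum_{k=z+1}^{z+\ell}\delta_{\eta(k)}
\]
be the empirical law of the occupation numbers in a block, and let $\eta^\ell(z)$ be its mean. We write $\lambda_{t,z}$ and $\eta_t^\ell(z)$ when $\eta=\eta_t$.

\begin{Lem}\label{locale}
Fix $\tau\in(0,T)$, and let $(t,z)$ be uniform on $[\tau,T]\times\T_N$, independently of the process. Then the laws of $\lambda_{t,z}$ are tight, and every limit point is carried by $\{\cP_\phi:\phi\text{ admissible}\}$.
\end{Lem}

\begin{proof}
The mean of $\lambda_{t,z}$ has expectation at most $K_0$. This gives tightness, and shows that limit points are carried by laws of finite mean. For $i,n\in\N_0$, consider the bounded continuous function
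\[
\Delta(\lambda)=g(i+1)\lambda(i+1)\lambda(n)-g(n+1)\lambda(n+1)\lambda(i).
\]
Fix $z$, and write $\Delta[\eta]$ for $\Delta(\lambda_z)$. Removing one particle changes $\Delta[\eta]$ by $O(1/\ell)$, with a constant depending on $i$ and $n$. For distinct $k,j$ in the block, put
\[
\Psi_{k,j}(\xi)=\Delta[\xi]\,\id_{\{\xi(k)=i,\ \xi(j)=n\}} .
\]
Expand one factor of $\Delta[\eta]^2$ as a double sum over the block, and discard the diagonal. This gives
\[
\Delta[\eta]^2=\frac1{\ell^2}\sum_{k\ne j}\big\{g(\eta(k))\Psi_{k,j}(\eta-\be_k)-g(\eta(j))\Psi_{k,j}(\eta-\be_j)\big\}+O(1/\ell).
\]
By \eqref{palm},
\[
\E_N\big[\Delta[\eta_t]^2\big]\le C\sum_\xi\max_{|k-j|\le\ell}|B^t_k(\xi)-B^t_j(\xi)|+C/\ell .
\]
The integral of the right side over $[\tau,T]$ tends to $0$, by Lemma \ref{move}.

Thus, under a limit point, $\Delta(\lambda)=0$ almost surely for all $i$ and $n$. Choose $n$ with $\lambda(n)>0$, and put $\phi=g(n+1)\lambda(n+1)/\lambda(n)$. Then $g(i+1)\lambda(i+1)=\phi\lambda(i)$ for every $i$, which means that $\lambda=\cP_\phi$.
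\end{proof}

For $\alpha,\phi\ge0$, define the conjugate convex functions
\[
J(\alpha)=\int_0^\alpha\Phi(y)\,dy,\qquad J^*(\phi)=\sup_{\alpha\ge0}\{\alpha\phi-J(\alpha)\}.
\]
We have $J^*(\phi)=\int_0^\phi R$ for $\phi<\phi_c$, and $J^*(\phi)=\infty$ for $\phi>\phi_c$. Also, $J(\alpha)=\sup_{0\le\zeta<\phi_c}\{\zeta\alpha-J^*(\zeta)\}$. Young's inequality reads
\begin{equation}\label{young}
J(\alpha)+J^*(\phi)\ge\alpha\phi,\quad\text{with equality if and only if }\phi=\Phi(\alpha).
\end{equation}
We write $y^-=\max(-y,0)$.

\begin{Lem}[$1$-block estimate]\label{1b}
For $\tau\in(0,T)$, $\alpha\ge0$ and $0\le\zeta<\phi_c$,
\[
\lim_{N\to\infty}\E_N\int_\tau^T\frac1N\sum_z\Big(\lambda_{t,z}(\Theta)-\big\{\zeta\eta_t^\ell(z)-J^*(\zeta)\big\}-\big\{\alpha\lambda_{t,z}(g)-J(\alpha)\big\}\Big)^-dt=0 .
\]
\end{Lem}

\begin{proof}
The expression in the large parentheses is $\lambda_{t,z}(d)$, where
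\[
d(n)=(n-1-\alpha)g(n)-\zeta n+J^*(\zeta)+J(\alpha).
\]
For admissible $\phi$, \eqref{moments} and \eqref{young} give
\[
\cP_\phi(\Theta)=J(R(\phi))+J^*(\phi)\ge\zeta R(\phi)-J^*(\zeta)+\alpha\phi-J(\alpha),
\]
that is, $\cP_\phi(d)\ge0$.

Let $d_A(n)=d(n)+d(n)^-\id_{\{n>A\}}$. This function is bounded below and is at least $d$. So $\lambda\mapsto\lambda(d_A)^-$ is bounded and upper semicontinuous, and vanishes at $\cP_\phi$ for admissible $\phi$. By Lemma \ref{locale}, the assertion holds with $d_A$ in place of $d$.

It remains to show that
\[
\E_N\int_\tau^T\frac1N\sum_kd(\eta_t(k))^-\id_{\{\eta_t(k)>A\}}\,dt
\]
tends to $0$ as $A\to\infty$, uniformly in $N$. In case (B), $\liminf g>\zeta$, so $d(n)\ge0$ for all large $n$. In case (A), $d(n)^-\le\zeta n$ for $n\ge\alpha+1$, and \eqref{UI} applies.
\end{proof}

\section{$2$-block estimate}

We compare the jump rate at a site with its average over a small macroscopic block, counting each site according to its number of particles. No truncation of large densities is needed.

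For $\theta\in(0,1/2)$, let $\iota_\theta$ be a continuous even probability density on $\T$, supported in $[-\theta,\theta]$. For use in Section \ref{sec:tag}, we take $\iota_\theta(0)=0$.

\begin{Lem}[$2$-block estimate]\label{2b}
For $\tau\in(0,T)$,
\[
\limsup_{\theta\to0}\limsup_{N\to\infty}\E_N\int_\tau^T\Big\{\bar\Theta(\eta_t)-\frac1{N^2}\sum_{k,j}\iota_\theta\Big(\frac{k-j}N\Big)\eta_t(k)\,g(\eta_t(j))\Big\}dt\le0 .
\]
\end{Lem}

\begin{proof}
Apply \eqref{palm} with $\Psi(\xi)=\xi(k)$, at the sites $k$ and $j$:
\[
\E_N[\Theta(\eta_t(k))]=\sum_\xi\xi(k)B^t_k(\xi),\qquad \E_N[\eta_t(k)g(\eta_t(j))]\ge\sum_\xi\xi(k)B_j^t(\xi).
\]
The constant $c_N=N^{-1}\sum_j\iota_\theta(j/N)$ tends to $1$, so by Lemma \ref{theta} we may replace $\bar\Theta$ by $c_N\bar\Theta$. Since $\sum_k\xi(k)\le K_0N$, the mean of the resulting integrand is at most
\[
\sum_\xi\frac1{N^2}\sum_{k,j}\iota_\theta\Big(\frac{k-j}N\Big)\xi(k)\big(B_k^t-B_j^t\big)(\xi)\le c_NK_0\sum_\xi\max_{|k-j|\le\theta N}|B_k^t(\xi)-B^t_j(\xi)| .
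\]
Lemma \ref{move} completes the proof.
\end{proof}

\section{Tightness of limit measures}

\begin{Lem}\label{tight}
The sequence $\{Q^N\}$ is tight. Under any limit point, the first coordinate is a continuous path starting from $\pi_0$, and the second is absolutely continuous with respect to $dt\,dx$.
\end{Lem}

\begin{proof}
The measures $\pi^N_t$ lie in a fixed compact subset of $\cM$. Let $G\in\cC$. By Lemma \ref{test}, \eqref{mart} and \eqref{trunc},
\[
\sup_{|t-s|\le\delta}|\langle G,\pi^N_t-\pi^N_s\rangle|\le C\big(g_A\delta+Y_N/A\big)+2\sup_{t\le T}|M^{N,G}_t|+o(1),
\]
where the last term is deterministic. The mean of the right side vanishes when we let $N\to\infty$, then $\delta\to0$, then $A\to\infty$. As $\cC$ is dense in $C(\T)$, the laws of $\pi^N$ are tight and their limit points are carried by continuous paths. These start from $\pi_0$, by \eqref{det}.

The total mass of $F^N$ has bounded mean, so its laws are tight as well. Pass to a subsequence along which $(F^N,Y_N)$ converges in law to some $(\mathbf F,Y)$. By \eqref{trunc}, almost surely,
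\[
\int f\,d\mathbf F\le g_A\iint f\,dx\,dt+Y/A
\]
for all $A$ and all continuous $f$ with values in $[0,1]$. The singular part of $\mathbf F$ therefore has mass at most $Y/A$ for every $A$, and so vanishes.
\end{proof}

\section{Properties of limit measures}

Fix a limit point $Q$, and pass to a subsequence converging to it. By Skorokhod's theorem, we may suppose that $(\pi^N,F^N)\to(\pi,F\,dt\,dx)$ almost surely, on a space with expectation $E$. Since $\pi^N$ determines the configurations, all block averages are defined on this space.

\subsection{Energy estimate}
The argument adapts \cite[Section 5.7]{KL}. It is applied to $u=F/m$, because $F$ itself inherits the roughness of $V$.

\begin{Prop}\label{energy}
For $\tau\in(0,T)$, almost surely $u\in L^1((\tau,T);W^{1,1}(\T))$. The version of $F$ which is continuous in $x$ satisfies $E\int_\tau^T\|F_t\|_\infty\,dt<\infty$.
\end{Prop}

\begin{proof}
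Choose $c_1$ with $c_1\ge1/(2a_k)$ for all $k$ and $N$. For smooth $H$ on $[\tau,T]\times\T$, write $H_k=H(t,k/N)$ and $u_k=g(\eta(k))/m_k$, and set
\[
U^H_t(\eta)=\sum_k\Big\{H_k(u_k-u_{k+1})-\frac{c_1}NH_k^2(u_k+u_{k+1})\Big\}.
\]
For any $\mu$, we have $E_\mu[u_k]=\sum_\xi v_k(\xi)^2$, and
\[
H_k(v_k^2-v_{k+1}^2)\le Na_k(v_k-v_{k+1})^2+\frac{H_k^2(v_k^2+v_{k+1}^2)}{2Na_k}.
\]
So $E_\mu[U^H_t]\le N\cD(\mu)$, by \eqref{dir}. Then \eqref{FK} gives $\E_\nu[\exp(N\int_\tau^TU_t^H(\eta_t)\,dt)]\le1$.

Let $H^1=0,H^2,\dots$ be smooth and dense in $C^1([\tau,T]\times\T)$. The law of the process on $[\tau,T]$ has entropy $\cH(\mu_\tau|\nu)$ relative to the stationary process. By \eqref{ent} and Lemma \ref{entropy},
\[
\E_N\Big[\max_{i\le n}\int_\tau^TU_t^{H^i}(\eta_t)\,dt\Big]\le C_\tau+\frac{\log n}N .
\]
The maximum is nonnegative. Sum by parts, let $N\to\infty$ using Fatou's lemma, and then let $n\to\infty$. We find that
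\[
\Upsilon=\sup_H\int_\tau^T\int_\T(\partial_xH-2c_1H^2)\,u\,dx\,dt
\]
has finite mean.

Optimizing over multiples of $H$ gives $(\iint u\,\partial_xH)^2\le8c_1\Upsilon\iint H^2u$. By the Riesz theorem in $L^2(u\,dx\,dt)$, we have $\partial_xu=\gamma u$ in the sense of distributions, with $\iint\gamma^2u\le8c_1\Upsilon$. Hence $\iint|\partial_xu|\le\iint u+8c_1\Upsilon$, which has finite mean. The last claim follows from $\|u_t\|_\infty\le\|u_t\|_1+\|\partial_xu_t\|_1$.
\end{proof}

\subsection{Identification of the jump rate}
We use the following lower semicontinuity theorem; see \cite[Theorem 2.34]{AFP}. Let $\varphi\ge0$ be convex and nondecreasing on $[0,\infty)$, with finite slope $\varphi^\infty$ at infinity. If nonnegative functions $f_N$ on $\T$, or on $[\tau,T]\times\T$, converge weakly as measures to a measure with density $f$ and singular mass $s$, then
\begin{equation}\label{lsc}
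\liminf_{N\to\infty}\int\varphi(f_N)\ge\int\varphi(f)+\varphi^\infty s .
\end{equation}

\begin{Prop}\label{ident}
Almost surely, for a.e.\ $t$, we have $F_t=\Phi(\rho_t)$ a.e., and $\pi_t^\perp$ is carried by $\{F_t=\phi_c\}$.
\end{Prop}

\begin{proof}
Fix $\tau\in(0,T)$, and put $\Lambda=E\int_\tau^T\langle F_t,\pi_t\rangle\,dt$. This is finite by Proposition \ref{energy}.

The time integral of the double sum in Lemma \ref{2b} equals
\[
\int_{[\tau,T]\times\T}(\iota_\theta*\pi^N_t)(x)\,F^N(dt,dx).
\]
The integrand converges uniformly in $(t,x)$, so this variable tends almost surely to $\int_\tau^T\langle\iota_\theta*F_t,\pi_t\rangle\,dt$. It is at most $K_0\|\iota_\theta\|_\infty\int_0^T\bar g\,dt$, so the means converge as well, by Lemma \ref{theta}. Let $\theta\to0$, using Proposition \ref{energy} and dominated convergence. Lemma \ref{2b} then yields
\begin{equation}\label{upper}
\limsup_{N\to\infty}E\int_\tau^T\bar\Theta(\eta_t)\,dt\le\Lambda .
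\end{equation}

We turn to the lower bound. Let $(\zeta_i)$ and $(\alpha_i)$ enumerate the rationals of $[0,\phi_c)$ and $[0,\infty)$, with $\zeta_1=\alpha_1=0$. The nonnegative convex functions
\[
J_n(y)=\max_{i\le n}\{\zeta_iy-J^*(\zeta_i)\},\qquad J^*_n(y)=\max_{i\le n}\{\alpha_iy-J(\alpha_i)\}
\]
increase to $J$ and $J^*$. The slope of $J_n$ at infinity increases to $\phi_c$. Set
\[
\rho^N_t(x)=\eta_t^\ell(\lfloor Nx\rfloor),\qquad f^N_t(x)=\lambda_{t,\lfloor Nx\rfloor}(g).
\]
Note that $N^{-1}\sum_z\lambda_z(\Theta)=\bar\Theta$. Apply Lemma \ref{1b} to the $n^2$ pairs $(\alpha_i,\zeta_j)$, and combine with \eqref{upper}. For every $n$, we obtain
\begin{equation}\label{key}
\limsup_{N\to\infty}E\int_\tau^T\int_\T\big\{J_n(\rho^N)+J_n^*(f^N)\big\}\,dx\,dt\le\Lambda .
\end{equation}

Since $\ell/N\to0$, almost surely $\rho^N_t\,dx\to\pi_t$ for every $t$, and $f^N\,dt\,dx\to F\,dt\,dx$. We apply \eqref{lsc} and Fatou's lemma, and then let $n\to\infty$. With the convention $\infty\cdot0=0$, the result is
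\[
E\int_\tau^T\Big\{\int_\T\big(J(\rho_t)+J^*(F_t)\big)dx+\phi_c\,\pi_t^\perp(\T)\Big\}dt\le\Lambda<\infty .
\]
In particular $J^*(F)<\infty$ a.e. By continuity, $F_t\le\phi_c$ on all of $\T$ for a.e.\ $t$. Subtracting $\Lambda$ gives
\[
E\int_\tau^T\Big\{\int_\T\big(J(\rho_t)+J^*(F_t)-\rho_tF_t\big)dx+\int_\T(\phi_c-F_t)\,d\pi^\perp_t\Big\}dt\le0 .
\]
Both integrands are nonnegative, so both vanish. The proposition follows from \eqref{young} on letting $\tau\downarrow0$.
\end{proof}

\section{Uniqueness of weak solutions}\label{sec:uniq}

The argument below uses only the monotonicity of $\Phi$ and the continuity of $V$.

\begin{Prop}\label{uniq}
Two weak solutions of \eqref{pde} with the same initial measure coincide.
\end{Prop}

\begin{proof}
Consider first a single solution, and put $w_{\tau,t}=\int_\tau^tu_s\,ds$. For $\tau>0$, this function belongs to $W^{1,1}(\T)$. By Definition \ref{weak} and \eqref{flux}, $y=aw_{\tau,t}'-bw_{\tau,t}$ satisfies
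\begin{equation}\label{pot}
y'=\pi_t-\pi_\tau
\end{equation}
in the sense of distributions.

Mass is conserved, so the oscillation of $y$ is at most $2\pi_0(\T)$. Also, $\int_\T y/a=-b\int_\T w_{\tau,t}/a$ is bounded in terms of the norm of $u$ in $L^1((0,T)\times\T)$. Thus $\|y\|_\infty$ is bounded uniformly in $\tau$ and $t$. From $aw_{\tau,t}'=y+bw_{\tau,t}$, we get uniform bounds successively on $\|w_{\tau,t}'\|_1$, $\|w_{\tau,t}\|_\infty$ and $\|w_{\tau,t}'\|_\infty$.

Letting $\tau\downarrow0$, we see that the functions $w_{0,t}$ are Lipschitz uniformly in $t$, and that \eqref{pot} holds for $\tau=0$. Since $\|w_{0,t}\|_1\to0$ as $t\downarrow0$, it follows that $\|w_{0,t}\|_\infty\to0$.

Now let $\pi^1$ and $\pi^2$ be solutions with $\pi^1_0=\pi^2_0$. Put
\[
w_t=\int_0^t(u^1_s-u_s^2)\,ds,\qquad \omega(t)=\max_{x\in\T}w_t(x).
\]
Then $\omega(0+)=0$, and
\begin{equation}\label{diff}
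(aw_t'-bw_t)'=\pi_t^1-\pi_t^2 .
\end{equation}
On each interval $[\tau,T]$ with $\tau>0$, the map $t\mapsto w_t\in C(\T)$ is absolutely continuous, with derivative $u_t^1-u^2_t$ for a.e.\ $t$. So $\omega$ is absolutely continuous there too.

Fix a time $t$ at which $\omega$ is differentiable, $w$ has this derivative, and both solutions satisfy the relations in items (1) and (2) of Definition \ref{weak}. Let $x_0$ maximize $w_t$. The function $s\mapsto\omega(s)-w_s(x_0)$ has a minimum at $s=t$, so
\[
\omega'(t)=u^1_t(x_0)-u^2_t(x_0).
\]

Suppose that this number is positive. Then $F_t^2<F_t^1\le\phi_c$ on an open interval $O$ containing $x_0$. Hence $\pi_t^2$ has no singular part in $O$, and $\rho^1_t>\rho^2_t$ a.e.\ in $O$. Therefore $\pi^1_t-\pi^2_t$ gives positive mass to every open subinterval of $O$. On $O$, choose $\beta$ with $\beta'=b/a$, and put
\[
z=e^{-\beta}\big(w_t-w_t(x_0)\big).
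\]
This function is Lipschitz and nonpositive, and vanishes at $x_0$. By \eqref{diff},
\[
ae^\beta z'=aw_t'-bw_t+bw_t(x_0)
\]
agrees a.e.\ in $O$ with a strictly increasing function. So either $z'>0$ a.e.\ to the right of $x_0$, or $z'<0$ a.e.\ to its left. In both cases $z$ takes a positive value, a contradiction.

Thus $\omega'\le0$ a.e., and so $w\le0$. By symmetry $w=0$, and \eqref{diff} gives $\pi^1=\pi^2$.
\end{proof}

\section{The tagged particle}\label{sec:tag}

We now prove Theorem \ref{tagged}. Its hypotheses imply (B) with $\phi_c=\infty$, so $(\pi^N,F^N)$ converges to a deterministic limit. As in \cite{JLS} and \cite{HLS}, the task is to replace the jump rate of the tagged particle by its local equilibrium value. We begin by strengthening the convergence of the block averages $f^N$.

\begin{Lem}\label{strong}
For $\tau\in(0,T)$, we have $\E_N\int_\tau^T\int_\T|f^N-F|\,dx\,dt\to0$. Consequently, the functions $g_t^\theta(x)=N^{-1}\sum_k\iota_\theta(k/N-x)g(\eta_t(k))$ satisfy
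\begin{equation}\label{supnorm}
\lim_{\theta\to0}\limsup_{N\to\infty}\E_N\int_\tau^T\|g_t^\theta-F_t\|_\infty\,dt=0 .
\end{equation}
\end{Lem}

\begin{proof}
Double integrals are over $[\tau,T]\times\T$. We now know that $\Lambda=\iint\{J(\rho)+J^*(F)\}$. Use \eqref{key} at an index $n'\ge n$, bound its first term below by \eqref{lsc}, and let $n'\to\infty$. This gives, for every $n$,
\[
\limsup_{N\to\infty}\E_N\iint J^*_n(f^N)\le\iint J^*(F)<\infty .
\]

Let $dt\,dx\,\varrho_{t,x}(d\phi)$ be a limit point of the distributions of $(t,x,f^N_t(x))$ under $dt\,dx\,d\P_N$. By \eqref{trunc} and Lemma \ref{theta}, the $f^N$ are uniformly integrable, so $\varrho_{t,x}$ has mean $F_t(x)$. The last display gives $\iint\varrho_{t,x}(J^*)\le\iint J^*(F)$. Since $J^*$ is strictly convex, $\varrho_{t,x}=\delta_{F_t(x)}$ a.e. Hence $\E_N\iint|f^N-H|\to\iint|F-H|$ for every continuous $H$. The first claim follows on letting $H\to F$ in $L^1$.

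For fixed $\theta$, uniform continuity of $\iota_\theta$ gives $\|g^\theta_t-\iota_\theta*f^N_t\|_\infty\le o(1)\,\bar g(\eta_t)$. Therefore $\E_N\int_\tau^T\|g_t^\theta-\iota_\theta*F_t\|_\infty\,dt\to0$. Proposition \ref{energy} and dominated convergence now give \eqref{supnorm}.
\end{proof}

Put $h(n)=g(n)/n\in[g_*,g^*]$ for $n\ge1$, and note that also $\kappa\in[g_*,g^*]$. Fix $\tau\in(0,T)$. Let $\Xi$ be a continuous function, with values in $[1,2]$, of the positions $X^N_s/N$ at finitely many times $s\le\tau$.

\begin{Lem}\label{local}
Uniformly over measurable functions $\chi:[\tau,T]\times\T_N\to[-1,1]$,
\[
\lim_{N\to\infty}\E_N\Big[\Xi\int_\tau^T\chi(t,X^N_t)\big\{h(\eta_t(X^N_t))-\kappa(t,X^N_t/N)\big\}\,dt\Big]=0 .
\]
\end{Lem}

\begin{proof}
Let $\hat\P=\Xi\,\P_N/\E_N[\Xi]$, so that $\hat\P\le2\P_N$. After time $\tau$, the pair $(\eta_t,X_t^N)$ is still Markov under $\hat\P$, with the same generator. Denote its law by $\hat\mu_t$. By the symmetry between particles, $\hat\nu(\eta,z)=\nu(\eta)\eta(z)/K$ is invariant. By Lemma \ref{entropy},
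\[
\cH(\hat\mu_\tau|\hat\nu)\le2\,\E_N[-\log\nu(\eta_\tau)]+\log K\le2\cH(\mu_\tau|\nu)+2\log|\Omega_K|+\log K\le C_\tau N .
\]

In the state $(\eta,z)$, untagged particles leave $k$ at rate $N^2\hat g_k(\eta,z)$. Here $\hat g_k=g(\eta(k))$ for $k\ne z$, and $\hat g_z=(\eta(z)-1)h(\eta(z))$. For $\xi\in\Omega_{K-1}$ with $\xi(z)\ge1$, and for every $k$, \eqref{add} gives
\[
(\hat\nu\hat g_k)(\xi+\be_k,z)=m_k\,\nu'(\xi)\,\xi(z)/K .
\]
Set $\hat B^t_k(\xi,z)=(\hat\mu_t\hat g_k)(\xi+\be_k,z)$. The part of the Dirichlet form due to untagged jumps is then given by \eqref{dir}, with $\hat B$ in place of $B$ and with the sum taken over $(\xi,z)$. The proof of Lemma \ref{move} used only this formula, the entropy bound at time $\tau$, and the bound on the mean of $\int\bar g\,dt$. So Lemma \ref{move} holds for $\hat B$.

Let $P_n(t,z)=\hat\P[X^N_t=z,\ \eta_t(z)=n]$ for $n\ge1$, and let $P=\sum_nP_n$. We have
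\[
\sum_{\xi:\,\xi(z)=n}\hat B^t_k(\xi,z)=
\begin{cases}
n\,h(n+1)P_{n+1}(t,z),&k=z,\\
\hat\E\big[g(\eta_t(k));\,X^N_t=z,\ \eta_t(z)=n\big],&k\ne z.
\end{cases}
\]
The first part of Lemma \ref{move} therefore bounds $\int_\tau^T\sum_{z,n}nP_n\,dt$. Next, average the second line over $k$ with weights $N^{-1}\iota_\theta((k-z)/N)$, and compare with the first line. The second part of Lemma \ref{move} and \eqref{supnorm} give, for each $n\ge1$,
\begin{equation}\label{rec}
\lim_{N\to\infty}\int_\tau^T\sum_z\big|n\,h(n+1)P_{n+1}(t,z)-F_t(z/N)P_n(t,z)\big|\,dt=0 .
\end{equation}

Consider $\phi=F_t(z/N)$ and the law $\lambda=(P_n/P)_{n\ge1}$ as functions of $(t,z)$, under the finite measure $P(t,z)\,dt$. Their joint distributions are tight, by the bound just obtained and Proposition \ref{energy}. By \eqref{rec}, every limit point is carried by pairs $(\phi,\lambda)$ with
\[
n\,h(n+1)\lambda(n+1)=\phi\lambda(n),\qquad n\ge1 .
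\]
For $\phi>0$ this forces $\lambda(n)=n\cP_\phi(n)/R(\phi)$, so that $\lambda(h)=\phi/R(\phi)$. For $\phi=0$ it forces $\lambda=\delta_1$, so that $\lambda(h)=g(1)$, which is the limit of $\phi/R(\phi)$ at $0$. The function $|\lambda(h)-\phi/R(\phi)|$ is bounded and continuous. Its integral therefore tends to $0$, which implies the lemma.
\end{proof}

\noindent{\it Proof of Theorem \ref{tagged}.}
For $G\in\cC$, the process
\[
G_N(X^N_t)-\int_0^th(\eta_s(X^N_s))\,\cL_NG_N(X^N_s)\,ds
\]
is a martingale. By Lemma \ref{test}, the integrand and the rate of the predictable quadratic variation are bounded, and the jumps are $O(1/N)$. Taking $G=\cos2\pi S$ and $G=\sin2\pi S$, we see that the laws of $X^N/N$ are tight, with continuous limit points.

Let $X$ be a limit point. Multiply the increment of the martingale over $[\tau,t]$ by $\Xi$, take expectations, and apply Lemma \ref{local}. Since $\kappa$ is bounded and continuous in $x$ for a.e.\ time, we may pass to the limit:
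\[
E\Big[\Xi\,\Big\{G(X_t)-G(X_\tau)-\int_\tau^t\kappa(s,X_s)\,\cL G(X_s)\,ds\Big\}\Big]=0 .
\]
The functions $\Xi$ span the continuous functions of finitely many positions up to time $\tau$. So $X$ solves the martingale problem; the case $\tau=0$ follows by continuity.

It remains to prove uniqueness. Given a solution $X$, lift $S(X)$ to a continuous path in $\R$. On an interval of length $1/2$, any smooth function agrees with a smooth periodic one. By \eqref{LG} and localization, the lift therefore solves the martingale problem for
\[
\frac\kappa{ma}\big(\Sigma^{-2}\partial_{yy}+b\,\Sigma^{-1}\partial_y\big),
\]
with coefficients evaluated at $(t,S^{-1}(y))$. In dimension one, a martingale problem with bounded measurable time-dependent coefficients and uniformly positive diffusion coefficient is well posed. See \cite[Exercise 7.3.3]{SV}; the drift is removed by Girsanov's theorem. This determines the law of $X$. \qed

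\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BE} H. Brezis and I. Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques, \emph{C. R. Acad. Sci. Paris} {\bf282} (1976).

\bibitem{Brox} T. Brox, A one-dimensional diffusion process in a Wiener medium, \emph{Ann. Probab.} {\bf14} (1986), 1206--1218.

\bibitem{CY} C.-C. Chang and H.-T. Yau, Fluctuations of one dimensional Ginzburg--Landau models in nonequilibrium, \emph{Comm. Math. Phys.} {\bf145} (1992), 209--234.

\bibitem{FJL} A. Faggionato, M. Jara and C. Landim, Hydrodynamic behavior of 1D subdiffusive exclusion processes with random conductances, \emph{Probab. Theory Related Fields} {\bf144} (2009), 633--667.

\bibitem{FHSX} T. Funaki, M. Hoshino, S. Sethuraman and B. Xie, Asymptotics of PDE in random environment by paracontrolled calculus, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf57} (2021), no.~3.

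\bibitem{FX} T. Funaki and B. Xie, Global solvability and convergence to stationary solutions in singular quasilinear stochastic PDEs, arXiv:2106.01102.

\bibitem{GJ} P. Gon\c{c}alves and M. Jara, Scaling limits for gradient systems in random environment, \emph{J. Stat. Phys.} {\bf131} (2008), 691--716.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} {\bf118} (1988), 31--59.

\bibitem{HLS} M. Hudiani, C. Landim and S. Sethuraman, Singular diffusion limit of a tagged particle in zero range processes with Sinai-type random environment, arXiv:2502.17365.

\bibitem{JLS} M. Jara, C. Landim and S. Sethuraman, Nonequilibrium fluctuations for a tagged particle in mean-zero one-dimensional zero-range processes, \emph{Probab. Theory Related Fields} {\bf145} (2009), 565--590.

\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

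\bibitem{LPSX} C. Landim, C. G. Pacheco, S. Sethuraman and J. Xue, On hydrodynamic limits in Sinai-type random environments, arXiv:2006.00583. Revised as: On a nonlinear SPDE derived from a hydrodynamic limit in a Sinai-type random environment, \emph{Ann. Appl. Probab.} {\bf33} (2023), 200--237.

\bibitem{LS} M. Loulakis and M. G. Stamatakis, Generalized Young measures and the hydrodynamic limit of condensing zero range processes, arXiv:1910.00493.

\bibitem{Pierre} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, \emph{Nonlinear Anal.} {\bf6} (1982), 175--187.

\bibitem{Sei} P. Seignourel, Discrete schemes for processes in random media, \emph{Probab. Theory Related Fields} {\bf118} (2000), 293--322.

\bibitem{Sinai} Ya. G. Sinai, The limiting behavior of a one-dimensional random walk in a random medium, \emph{Theory Probab. Appl.} {\bf27} (1982), 256--268.

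\bibitem{Sta} M. G. Stamatakis, Hydrodynamic limit of mean zero condensing zero range processes with sub-critical initial profiles, arXiv:1402.1698.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
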